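\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:onto}}
\newtheorem*{thmB}{Theorem~\ref{thm:rank}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}[section]
\newtheorem{problem}[question]{Problem}

\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tb}{tb}

\begin{document}
\title{Contact mapping class groups need not be finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contact mapping class group of a compact contact $3$--manifold consists of the isotopy classes of contactomorphisms that are the identity near the boundary. We give a tight, irreducible example with convex boundary for which this group surjects onto a free group of infinite rank.
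\end{abstract}

\maketitle

\section{Introduction}

For a compact contact $3$--manifold $(X,\xi)$ with convex boundary, let $\Cont(X,\bdry)$ be the group of contactomorphisms that are the identity near $\bdry X$. Its group of components $\pi_0\Cont(X,\bdry)$ is the {\em contact mapping class group}. The smooth counterpart has strong finiteness properties: when $X$ is connected and has nonempty boundary, $B\Diff(X,\bdry)$ is homotopy equivalent to a finite complex. This was conjectured by Kontsevich, and proved by Hatcher-McCullough \cite{HM} for irreducible $X$ and by Boyd-Bregman-Steinebrunner \cite{BBS} in general. The weakest contact analogue would say that $\pi_0\Cont(X,\bdry)$ is finitely generated. As far as we know this has been open, and we show that it is false. All manifolds here are oriented, and all contact structures are positive and co-oriented.

\begin{thm}\label{thm:main}
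Let $X$ be the irreducible $3$--manifold obtained from two copies of $T^2\times[0,1]$ by joining the two tori $T^2\times\{1\}$ with three $1$--handles. Then $X$ has a tight contact structure with convex boundary for which $\pi_0\Cont(X,\bdry)$ surjects onto a free group of infinite rank. In particular this group is not finitely generated.
\end{thm}

\begin{proof}
The contact structure is built in section~\ref{sec:build}, and it is tight by Theorem~\ref{thm:tight}. The surjection comes from Theorems~\ref{thm:onto} and~\ref{thm:rank}.
\end{proof}

Smooth topology accounts for none of this.

\begin{cor}\label{cor:exotic}
For this contact structure, the subgroup of smoothly trivial classes in $\pi_0\Cont(X,\bdry)$ is not finitely generated. Neither is the fundamental group, based at $\xi$, of the space of contact structures that agree with $\xi$ near $\bdry X$.
\end{cor}

Our method has parallels with the approach of Baker-Onaran \cite{BO} to non-loose knots. They show that finitely many stabilizations free any Legendrian knot from an overtwisted disk, and they call the least number needed to loosen the knot its {\em tension}. They also show that a knot with tight complement is a stabilization, that is, has a bypass, exactly when the dual to its $(+1)$--surgery meets some overtwisted disk just once. Both ideas have analogues here, with the knot replaced by the co-cores of the three $1$--handles.
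\begin{itemize}
\item A {\em move} pushes one of the three disks across a bypass. It plays the part of a stabilization, and gives a notion of tension that is finite whenever $\xi$ is overtwisted.
\item Two bypasses on opposite sides of the same arc form an overtwisted disk. We use this to show that in our example only one side of the disks can supply a nontrivial bypass at any time.
\item Besides counting moves, we record their order. A sequence of moves traces a path in a graph $\calG$ whose vertices are the positions of the disks up to contactomorphism.
\end{itemize}
The first two points prove tightness, and the third leads to the following two theorems.

\begin{thmA}
There is a surjective homomorphism $\Phi\colon\pi_0\Cont(X,\bdry)\to\pi_1(\calG)$.
\end{thmA}

\begin{thmB}
The free group $\pi_1(\calG)$ has infinite rank.
\end{thmB}

The graph is infinite because of a cycle of six moves that restores the dividing sets of the disks and adds a full twist to each thickened torus. Each bypass in the cycle is trivial for the side that gives it up, and is a basic slice for the side that receives it.

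Contact mapping class groups have been computed for the tight ball \cite{El}, for $S^1\times S^2$ \cite{DG}, for Legendrian circle bundles \cite{GM}, for lens spaces \cite{Min}, and for further manifolds in \cite{FMP}. Vogel \cite{Vo} studied overtwisted spheres, and Fern\'andez and Mu\~noz-Ech\'aniz \cite{FM} found smoothly trivial elements of infinite order on connected sums. In every computation known to us the group is finitely generated. Infinite generation does occur in symplectic topology, for the Torelli groups of certain K3 surfaces \cite{SS} and for the symplectic mapping class group of a Weinstein $6$--manifold \cite{KS}.

Proving tightness by following a cutting surface through bypasses is due to Colin \cite{Co} and Honda \cite{Ho2}. Our graph is modeled on Honda's configuration graph, which is finite for a handlebody. Dividing sets are described by subgraphs of bipartite ribbon graphs in work of K\'alm\'an-Mathews \cite{KM}. The argument of section~\ref{sec:lift} is of the kind used in \cite{GRW} and \cite{FMP} to pass from smooth embeddings to special ones.

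Our proof uses the boundary of $X$ to anchor the disks. It does not settle the question for closed manifolds.

\subsection{Outline}
Section~\ref{sec:prelim} states the facts we need about convex surfaces, and section~\ref{sec:systems} introduces disk systems and their tension. In section~\ref{sec:example} we build the example and prove that it is tight. Section~\ref{sec:graph} treats the graph $\calG$, and section~\ref{sec:prob} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex surfaces}
Our references are \cite{Gi1,Ho1,Ho2}. A convex surface is split by its dividing set $\Gamma$ into regions $R_+$ and $R_-$. By Giroux's Flexibility Theorem, any foliation divided by $\Gamma$ becomes the characteristic foliation after an isotopy through convex surfaces. A disk with Legendrian boundary and $\tb<0$ can be made convex by a $C^0$--small isotopy fixing its boundary. In a tight manifold, a convex disk has no closed dividing curves.

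Cutting along a properly embedded convex disk and rounding the edges gives a manifold with convex boundary. This can be reversed \cite{Ho2,HKM}. Let $D$ and $D'$ be disjoint disks with Legendrian boundary in the convex boundary of $Y$. Suppose an orientation reversing diffeomorphism $D\to D'$ matches their dividing sets and exchanges $R_+$ with $R_-$. Then gluing gives a contact manifold with convex boundary, containing a convex disk along which it can be cut to recover $Y$.

\subsection{Bypasses}
An {\em attaching arc} in a convex surface $S$ is a Legendrian arc $\alpha$ that meets $\Gamma$ in its two endpoints and one interior point. Attaching a bypass along $\alpha$ gives a contact structure $B(\alpha)$ on $S\times[0,1]$, a {\em bypass layer}, which is vertically invariant away from a disk around $\alpha$. For $\alpha\subset\bdry Y$, we say that $Y$ {\em has a bypass along $\alpha$} if there is one inside $Y$. Removing it writes $Y$ as $Y^-\cup B(\alpha^-)$, where $\alpha^-\subset\bdry Y^-$ is the arc dual to $\alpha$. We use the following facts from \cite{Ho1,Ho2}; for (B2) see also \cite{Gi2}.
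\begin{enumerate}
\item[(B1)] The layer of a trivial bypass is isotopic to an invariant layer.
\item[(B2)] A contact structure on $D^2\times[0,1]$ with convex ends, invariant near $\bdry D^2\times[0,1]$, is isotopic relative to the boundary to a finite stack of bypass layers.
\item[(B3)] A disk with $\tb=-3$ has three dividing sets that consist of three parallel arcs. For each of them there is one isotopy class of attaching arc meeting all three arcs. Bypasses along it permute the three dividing sets cyclically, in opposite directions from the two sides, and its dual arc is of the same kind. Every other bypass is trivial or creates a closed dividing curve.
\item[(B4)] On a torus with two essential dividing curves, call $\alpha$ {\em spanning} if one half of it runs from one side of the annulus $R_-$ to the other, and the other half does the same in $R_+$. A bypass along a spanning arc, from either side, changes the slope, and its layer is a basic slice. A bypass along any other arc that again results in two essential dividing curves is trivial.
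\end{enumerate}

The next lemma is standard. The disk in its proof resembles the depth one overtwisted disk of \cite{BO}.

\begin{lemma}\label{lem:two}
If $Y$ has a bypass along $\alpha\subset\bdry Y$, then $Y\cup B(\alpha)$ is overtwisted.
\end{lemma}

\begin{proof}
The two bypass half-disks lie on opposite sides of $\bdry Y$. Their union along $\alpha$ is a disk with Legendrian boundary and $\tb=0$.
\end{proof}

\subsection{Standard layers}
Let $T=\R^2/\Z^2$, and give $T\times\R$ the tight contact structure $\ker(\cos z\,dx-\sin z\,dy)$. The characteristic foliation of $T\times\{z\}$ is linear, and is directed by $(\sin z,\cos z)$. If its slope is rational, we may perturb this torus to a convex one with two dividing curves. These are parallel to the leaves and inherit their orientation. We call such an orientation of a pair of parallel dividing curves a {\em direction}, and record it as a primitive class in $H_1(T)$.

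The region between the perturbed tori at heights $a<b$ is a {\em standard layer} of {\em twisting} $b-a$. It has a bottom direction and a top direction. The classification of Giroux \cite{Gi2} and Honda \cite{Ho1} gives the following.
\begin{enumerate}
\item[(L1)] A standard layer on $T\times[0,1]$ is determined up to isotopy relative to the boundary by its boundary, its bottom direction and its twisting. The twisting is preserved by contactomorphisms that are isotopic to the identity on the boundary.
\item[(L2)] If the top direction of one standard layer is the bottom direction of another, then their union is standard and the twistings add.
\item[(L3)] A basic slice is a standard layer of twisting less than $\pi$, for exactly one choice of directions. This choice is natural under orientation preserving diffeomorphisms of $T$.
\end{enumerate}
We regard a layer that is isotopic to an invariant one, with the same direction at both ends, as having twisting $0$. Then (L2) applies to such layers too.

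\section{Basics on Disk Systems}\label{sec:systems}

In this section $X$ is the manifold of Theorem~\ref{thm:main}, and $\xi$ is a contact structure with convex boundary. Let $A_1,A_2,A_3\subset\bdry X$ be open annuli around the belt circles of the $1$--handles. We assume that near each $A_j$ there are coordinates $(\varphi,s,u)$ with $\bdry X=\{u=0\}$ and $\xi=\ker(\sin3\varphi\,du+\cos3\varphi\,ds)$. The Legendrian circles $\{u=0,\ s=\mathrm{const}\}$ are the {\em rulings} of $A_j$.

\subsection{Systems and moves}

\begin{defn}
A {\em system} is a union $C=C_1\cup C_2\cup C_3$ of disjoint properly embedded disks such that $\bdry C_j$ is a ruling of $A_j$. It is {\em convex} if each $C_j$ is convex and agrees near its boundary with a level set of $s$. A {\em convex isotopy} is a path of convex systems.
\end{defn}

Cutting along a convex system and rounding gives two thickened tori, its {\em pieces}. If $C$ and $C'$ are disjoint systems, then $C_j$ and $C_j'$ cobound a ball because $X$ is irreducible. The three balls are disjoint, since their frontiers are disjoint and they meet $\bdry X$ in different annuli $A_j$.

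\begin{lemma}\label{lem:space}
Let $\calE$ be the space of all systems.
\begin{enumerate}
\item $\calE$ is contractible.
\item Given $E\in\calE$ and a compact set disjoint from $E$, some convex system is disjoint from both.
\item Any two convex systems are joined by a finite sequence of convex systems in which consecutive terms are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
In an irreducible $3$--manifold, a nonempty space of properly embedded disks with given boundary is contractible \cite{Ha1,Ha2,Iv}. Applying this one disk at a time gives (1), since the rulings of $A_j$ form an interval. For (2), take a nearby parallel copy of $E$ and make it convex.

By (2), the open sets $U_C=\{E\in\calE: E\cap C=\emptyset\}$, for $C$ convex, cover $\calE$. Also by (2), if $U_C$ meets $U_{C'}$ then some convex system is disjoint from both $C$ and $C'$. Covering a path in $\calE$ by finitely many of the $U_C$ gives (3).
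\end{proof}

A {\em move} on a convex system replaces one disk by a disjoint one, where the ball between them is a bypass layer. The move is {\em dug from} the piece containing this ball, and it attaches the ball to the other piece. It is {\em trivial} if the bypass is trivial on the disk, and then it is a convex isotopy by (B1). By (B2), we can pass from a convex system to a disjoint one by moves and convex isotopies, crossing the three balls in any order.

\subsection{Tension}

\begin{defn}
The {\em tension} $t(C)$ of a convex system is the least number of moves, with convex isotopies allowed between them, that lead from $C$ to a system with an overtwisted piece. If there is no such sequence then $t(C)=\infty$.
\end{defn}

The following is the counterpart of the finiteness of tension in \cite{BO}. It is a form of the isotopy discretization of Colin and Honda.

\begin{lemma}\label{lem:finite}
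If $\xi$ is overtwisted, then every convex system has finite tension.
\end{lemma}

\begin{proof}
An overtwisted disk lies in a ball in the interior of $X$, so some system misses it. By Lemma~\ref{lem:space}(2) a convex system misses it too. By Lemma~\ref{lem:space}(3) and (B2), this system is reached from any other in finitely many moves.
\end{proof}

\section{A Tight Contact Structure with Infinitely Many States}\label{sec:example}

\subsection{Dividing sets on the torus}
Let $\Theta$ be the complete bipartite graph on three {\em nodes} $p_i$, $i\in\Z/3$, and three {\em switches} $q_1,q_2,q_3$. Make it a ribbon graph so that all three switches see the nodes in the same cyclic order, and all three nodes see the switches in the same cyclic order. The ribbon graph has three hexagonal faces, so capping them off gives a torus. We identify this oriented torus with $T$. Let $D_j$ be a small disk around $q_j$.

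For $n=(n_1,n_2,n_3)\in(\Z/3)^3$, form $\Theta(n)$ by cutting, for each $j$, the edge from $q_j$ to $p_{n_j}$ at a point of $D_j$ close to $q_j$. Let $\Gamma(n)$ be the dividing set whose negative region is a regular neighborhood of $\Theta(n)$. It does not depend on $n$ outside the disks $D_j$. Inside $D_j$ it consists of three parallel arcs. Two of them bound the {\em band} that joins the two uncut edges, and the third bounds the {\em cap} at the end of the cut edge.

Let $\alpha_j\subset D_j$ be the attaching arc that crosses the band and continues to the cap. By (B3), attaching a bypass along $\alpha_j$ changes $n_j$ by $\pm1$. The sign is the same for all $j$ and $n$, because the cyclic orders at the switches agree. Relabel the nodes so that the sign is $+$. We then have a bypass layer $B_j(n)$ from $\Gamma(n)$ to $\Gamma(n+e_j)$, where $e_j$ is the $j$th unit vector.

The {\em weight} of $n$ is $w(n)=n_1+n_2+n_3\in\Z/3$. Call $n$ {\em admissible} if $w(n)\neq0$. This holds precisely when two of the coordinates agree and the third is different. Let $\calG_0$ be the graph on the admissible $n$ that has an edge from $n$ to $n+e_j$ whenever $w(n)=1$. It is finite, trivalent and bipartite. It contains the hexagon
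\[
H:\quad (1,0,0),\ (1,1,0),\ (0,1,0),\ (0,1,1),\ (0,0,1),\ (1,0,1).
\]

\begin{prop}\label{prop:pattern}
For admissible $n$, the set $\Gamma(n)$ is a pair of essential curves. There are directions $v(n)$ with the following properties.
\begin{enumerate}
\item If $w(n)=1$, then $B_j(n)$ is either trivial or a basic slice. In both cases its bottom direction is $v(n)$ and its top direction is $v(n+e_j)$.
\item Trivial layers and basic slices alternate around $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Name the switches $a,b,c$ and the nodes $p,q,r$ so that $a$ and $b$ are cut from $r$, and $c$ is cut from $q$. Then $\Theta(n)$ is the cycle $Z=p\,a\,q\,b$ with trees attached. The tree containing $c$ and $r$ is attached at $p$, and we call it the {\em tail}. The caps at $a$ and $b$ both belong to the tail.

The cycle $Z$ passes through $a$ from $p$ to $q$, and through $b$ from $q$ to $p$. Since the cyclic orders agree, the third edges of $\Theta$ at $a$ and at $b$ leave $Z$ on opposite sides. For the same reason the third edges at $p$ and at $q$ leave $Z$ on opposite sides. The third edges at $a$ and $b$ meet at $r$, so $Z$ does not separate $T$. Thus $R_-$ is an essential annulus, which proves the first assertion. Orient $Z$ so that the tail is attached on its right, and let $\tau(n)\in H_1(T)$ be its class.

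\smallskip
{\em Which arcs are spanning.} The band at $c$ lies on the tail, so both of its sides are on the same dividing curve, and the attaching arc at $c$ is not spanning. The bands at $a$ and $b$ lie on $Z$, and their caps are bounded by the right-hand dividing curve. So the attaching arc at one of these two switches is spanning exactly when it leaves the band on the left. This happens at just one of them, which we name $a$.

By (B4), of the three edges of $\calG_0$ at $n$, the one belonging to $a$ is a basic slice and the other two are trivial. At each vertex of $H$, the two edges of $H$ change the two coordinates that agree, so they belong to $a$ and $b$. This proves (2).

\smallskip
{\em Trivial edges reverse $\tau$.} The edge at $c$ leads to the label in which $c$ is cut from $p$. The cycle $Z$ is unchanged and the tail is now attached at $q$, which is on the other side. So $\tau$ changes sign.

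The edge at $b$ leads to the label in which $b$ is cut from $q$. The new cycle is $Z'=p\,c\,r\,b$, and the new tail is attached at $p$ by the edge $pa$. Orient $Z$ and $Z'$ so that both arrive at $p$ from $b$. The layer is trivial, so $[Z']=\pm[Z]$. The difference $Z-Z'$ is the embedded cycle $p\,a\,q\,b\,r\,c$, and this cannot represent twice a primitive class. Hence $[Z']=[Z]$. At $p$, the edge $pc$ lies on one side of $Z$ and the edge $pa$ lies on the opposite side of $Z'$. Again $\tau$ changes sign.

\smallskip
{\em Directions of the basic slices.} For a spanning arc $\alpha$ on a convex torus, let $o(\alpha)$ be the orientation of the core of $R_-$ for which $\alpha$ passes from $R_-$ into $R_+$ on the left. Any two spanning arcs are related by an orientation preserving diffeomorphism that preserves $R_\pm$. By (L3) there are therefore universal signs $\sigma$ and $\sigma'$ such that
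\begin{itemize}
\item the slice attached above the torus along $\alpha$ has bottom direction $\sigma\,o(\alpha)$, and
\item the slice given by a bypass along $\alpha$ below the torus has top direction $\sigma'\,o(\alpha)$.
\end{itemize}
The union of these two slices is overtwisted by Lemma~\ref{lem:two}. If $\sigma'$ were equal to $\sigma$, it would be standard by (L2), and so tight. Hence $\sigma'=-\sigma$.

Now put
\[
v(n)=\sigma\,\tau(n)\ \text{ if } w(n)=1,\qquad v(n)=-\sigma\,\tau(n)\ \text{ if } w(n)=2.
\]
The spanning arc of $\Gamma(n)$ has $o=\tau(n)$, so (1) holds for the basic slices. A trivial edge changes both the weight and the sign of $\tau$, so it preserves $v$. Thus (1) holds for the trivial layers too.
\end{proof}

By part (2) we may orient $H$ so that the edges that raise the weight from $1$ to $2$ are basic slices, and the edges that lower it are trivial. We fix this orientation. Write
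\[
n'=(1,1,1)-n .
\]
The involution $n\mapsto n'$ exchanges the weights $1$ and $2$. It rotates $H$ by three steps, and so preserves the orientation of $H$.

\subsection{The construction}\label{sec:build}
Put $n_0=(1,0,0)$. Let $Y_0$ be a standard layer of twisting $\theta_0>\pi$ whose top has dividing set $\Gamma(n_0)$ and direction $v(n_0)$. Let $Y_0'$ be a standard layer of twisting $\theta_0'>\pi$ whose top has dividing set $\Gamma(n_0')$ and direction $v(n_0')$. The tops of both layers are identified with $T$, preserving orientation.

Make the curves $\bdry D_j$ Legendrian in both tops. For each $j$, glue the disk $D_j$ of $Y_0$ to the disk $D_j$ of $Y_0'$. A suitable gluing map exists because reflection in the middle arc preserves three parallel arcs, reverses orientation and exchanges the signs of the regions. The result is the contact manifold $(X,\xi)$ of Theorem~\ref{thm:main}. The glued disks form a convex system $C^0$, and by flexibility we may assume that $\bdry X$ has the form required in section~\ref{sec:systems}.

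For any convex system, write $Y$ and $Y'$ for the pieces corresponding to $Y_0$ and $Y_0'$. Their tops are identified with $T$ as before.

\begin{defn}
A piece whose top has dividing set $\Gamma(n)$, with $n$ admissible, is {\em safe} if it is tight and stays tight when any standard layer with bottom direction $v(n)$ is attached to its top. A convex system is {\em safe with label $n$} if the tops of $Y$ and $Y'$ have dividing sets $\Gamma(n)$ and $\Gamma(n')$, and both pieces are safe.
\end{defn}

By (L2), the system $C^0$ is safe with label $n_0$. In a safe system, one piece has weight $1$ and the other has weight $2$.

\subsection{Tightness}

\begin{lemma}\label{lem:move}
A nontrivial move on a safe system is dug from the piece of weight $2$. The new system is safe, and its label is adjacent to the old one in $\calG_0$.
\end{lemma}

\begin{proof}
The two pieces play symmetric roles, so suppose the move is made on $C_j$ and is dug from $Y$. Let $n$ be the label. As $Y$ is tight, the new disk has no closed dividing curve. By (B3) the bypass is along $\alpha_j$.

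If $w(n)=1$, then $Y\cup B_j(n)$ is tight by Proposition~\ref{prop:pattern}(1) and safety. This contradicts Lemma~\ref{lem:two}. Hence $w(n)=2$ and $w(n')=1$.

Put $m=n-e_j$, so that $m'=n'+e_j$. The new pieces are $Y^-$ and $Y'\cup B_j(n')$, where $Y=Y^-\cup B_j(m)$. Their tops have dividing sets $\Gamma(m)$ and $\Gamma(m')$.

Let $L$ be a standard layer with bottom direction $v(m)$. If $L'$ is a long enough standard layer with bottom direction $v(n)$, then $L$ is an initial segment of $B_j(m)\cup L'$, by Proposition~\ref{prop:pattern}(1), (L1) and (L2). So $Y^-\cup L$ embeds in the tight manifold $Y\cup L'$, and $Y^-$ is safe. Next let $L$ have bottom direction $v(m')$. Then $B_j(n')\cup L$ is standard with bottom direction $v(n')$, so its union with $Y'$ is tight. Thus the other piece is safe as well.
\end{proof}

\begin{thm}\label{thm:tight}
Every convex system in $(X,\xi)$ is safe, and $\xi$ is tight.
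\end{thm}

\begin{proof}
Convex isotopies preserve safety, and so do moves, by Lemma~\ref{lem:move}. Every convex system is reached from $C^0$ by these operations, by Lemma~\ref{lem:space}(3) and (B2). In particular no piece is ever overtwisted, so $t(C^0)=\infty$. By Lemma~\ref{lem:finite}, $\xi$ is tight.
\end{proof}

\begin{prop}\label{prop:one}
Two disjoint convex systems either are convex isotopic or have labels that are adjacent in $\calG_0$.
\end{prop}

\begin{proof}
Let the systems be $C$ and $C'$. Each of the three balls between them lies in a piece of $C$. First cross the balls that lie in the piece of weight $1$. By Lemma~\ref{lem:move}, all these moves are trivial. Then cross the remaining balls. These moves are all dug from the other piece. If one of them is nontrivial, that piece has weight $1$ from then on, and all later moves are trivial. So there is at most one nontrivial move.
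\end{proof}

\section{The Graph of States}\label{sec:graph}

\subsection{From contactomorphisms to loops}\label{sec:lift}

\begin{defn}
Convex systems $C$ and $C'$ have the same {\em state}, written $S(C)=S(C')$, if $f(C)$ is convex isotopic to $C'$ for some $f\in\Cont(X,\bdry)$. The graph $\calG$ has the states as its vertices. Two distinct states are joined by a single edge if they are represented by disjoint systems.
\end{defn}

The graph $\calG$ is connected by Lemma~\ref{lem:space}(3). The label of a system depends only on its state. By Proposition~\ref{prop:one}, labels define a map $\calG\to\calG_0$ that sends edges to edges. The same proposition has a second consequence.

\begin{lemma}\label{lem:triangle}
Among three pairwise disjoint convex systems, two have the same state.
\end{lemma}

\begin{proof}
Two of the three labels have the same weight. These labels are not adjacent, so the two systems are convex isotopic.
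\end{proof}

Let $\widetilde\calG$ be the universal cover of $\calG$. Call two of its vertices {\em close} if they are equal or adjacent. Since $\calG$ has no loops or multiple edges, we have the following.
\begin{enumerate}
\item[($*$)] Two lifts of the same state that are close to a common vertex are equal.
\end{enumerate}

\begin{prop}\label{prop:lift}
One can assign to each convex system $C$ a lift $\widetilde S(C)\in\widetilde\calG$ of $S(C)$ so that disjoint systems have close lifts. This assignment is unique up to a deck transformation, and it is constant along convex isotopies.
\end{prop}

\begin{proof}
Fix $E\in\calE$. A {\em marking at $E$} assigns lifts to the convex systems disjoint from $E$, in such a way that disjoint systems have close lifts. Consider the graph whose vertices are these systems and whose edges are the disjoint pairs. By Lemma~\ref{lem:space}(2), any finite set of its vertices has a common neighbor. So the graph is connected, and each closed path in it can be coned off by triangles. By Lemma~\ref{lem:triangle}, each triangle maps into a single edge or vertex of $\calG$. Hence closed paths map to null-homotopic loops. It follows that a marking at $E$ exists with any prescribed lift of one system, and that this lift determines the marking.

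Over the open set $U_C$, the markings are thus identified with the lifts of $S(C)$. Suppose $E\in U_C\cap U_{C'}$, and choose a convex system $C''$ disjoint from $E$, $C$ and $C'$. By ($*$), the lift of $C$ determines that of $C''$, which determines that of $C'$. The same $C''$ serves for all systems near $E$, so this transition is locally constant. The markings therefore form a covering space of $\calE$. By Lemma~\ref{lem:space}(1) it has a continuous section $E\mapsto\lambda_E$.

We claim that $\lambda_E(C)$ does not depend on $E\in U_C$. Let $E,E'\in U_C$, and let $N$ be a thin product neighborhood of $C$. Each disk of $E$ or $E'$ cobounds a ball with a disk of $C$. So we can isotope $E$ and $E'$, in the complement of $C$, until their disks are level disks of $N$. This changes neither $\lambda_E(C)$ nor $\lambda_{E'}(C)$. Choose a convex system $C^+$ disjoint from $N$. As $E$ and $E'$ are joined by a path of systems in $N$, we have $\lambda_E(C^+)=\lambda_{E'}(C^+)$. Both $\lambda_E(C)$ and $\lambda_{E'}(C)$ are close to this vertex, so they are equal by ($*$).

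Set $\widetilde S(C)=\lambda_E(C)$ for any $E\in U_C$. If $C$ and $C'$ are disjoint, then some $E$ is disjoint from both, so their lifts are close. Uniqueness follows from ($*$) and Lemma~\ref{lem:space}(3). Finally, the state is constant along a convex isotopy, and for short times the moving system stays disjoint from a fixed convex system. So $\widetilde S$ is constant along the isotopy, by ($*$).
\end{proof}

We identify $\pi_1(\calG)$ with the group of deck transformations of $\widetilde\calG$.

\begin{thm}\label{thm:onto}
There is a surjective homomorphism $\Phi\colon\pi_0\Cont(X,\bdry)\to\pi_1(\calG)$.
\end{thm}

\begin{proof}
An element $f\in\Cont(X,\bdry)$ permutes the convex systems, preserving states and disjointness. By the uniqueness in Proposition~\ref{prop:lift}, there is a unique deck transformation $\Phi(f)$ such that
\[
\widetilde S\circ f=\Phi(f)\circ\widetilde S .
\]
This formula shows that $\Phi$ is a homomorphism. A contact isotopy moves each convex system by a convex isotopy, so $\Phi(f)$ depends only on the component of $f$.

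Next we show that $\widetilde S$ is onto. Let $y$ be adjacent to $x=\widetilde S(C)$. The edge of $\calG$ below them is represented by disjoint systems $C^1$ and $C^2$ with $S(C^1)=S(C)$. Choose $f$ so that $f(C^1)$ is convex isotopic to $C$. Then $\widetilde S(f(C^1))=x$, and so $\widetilde S(f(C^2))=y$ by ($*$). Since $\widetilde\calG$ is connected, $\widetilde S$ is onto.

Given a deck transformation $g$, choose $C$ with $\widetilde S(C)=g\,\widetilde S(C^0)$. Then $S(C)=S(C^0)$, so $C$ is convex isotopic to $f(C^0)$ for some $f$. Thus $\Phi(f)$ and $g$ agree at the vertex $\widetilde S(C^0)$, and $\Phi(f)=g$.
\end{proof}

\subsection{Infinitely many loops}
Call a convex system with label $n$ {\em standard} if $Y$ and $Y'$ are standard layers of positive twisting, with the same bottom directions as $Y_0$ and $Y_0'$ and with top directions $v(n)$ and $v(n')$. Its {\em coordinates} are $(n,\theta,\theta')$, where $\theta$ and $\theta'$ are the twistings of $Y$ and $Y'$.

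\begin{lemma}\label{lem:coords}
Two standard systems have the same state if and only if they have the same coordinates.
\end{lemma}

\begin{proof}
The coordinates are invariants of the state by (L1). Conversely, let $C$ and $C'$ have the same coordinates. After a convex isotopy that slides along the rulings, they have the same boundary. By Lemma~\ref{lem:space}(1), a diffeomorphism $g$ that is the identity near $\bdry X$ takes $C$ to $C'$. The dividing sets of the two systems are isotopic. By flexibility, after a further convex isotopy of $C'$ we may assume that $g$ is a contactomorphism near $C\cup\bdry X$. By (L1), the structures $g^*\xi$ and $\xi$ are isotopic on each piece of $C$, relative to its boundary. Gray's Theorem then corrects $g$ to an element of $\Cont(X,\bdry)$ taking $C$ to $C'$.
\end{proof}

\begin{lemma}\label{lem:step}
Let a standard system have coordinates $(n,\theta,\theta')$ with $\theta,\theta'>\pi$, and let $m$ be adjacent to $n$ in $\calG_0$. Then its state is adjacent in $\calG$ to the state of a standard system with label $m$. The changes in $\theta$ and $\theta'$ depend only on the oriented edge from $n$ to $m$. They are less than $\pi$ in absolute value, and they change sign when the edge is reversed.
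\end{lemma}

\begin{proof}
Suppose that $w(n)=2$, so $m=n-e_j$ for some $j$. Let $\delta,\delta'\in[0,\pi)$ be the twistings of $B_j(m)$ and $B_j(n')$. By Proposition~\ref{prop:pattern}(1), (L1) and (L2), the piece $Y$ is the union of a standard layer of twisting $\theta-\delta$ and the layer $B_j(m)$. Move $C_j$ across this bypass, and push the other two disks slightly off themselves. The new system is disjoint from the old one, and it is standard with coordinates $(m,\theta-\delta,\theta'+\delta')$. If $w(n)=1$, exchange the roles of the two pieces.
\end{proof}

\begin{thm}\label{thm:rank}
The free group $\pi_1(\calG)$ has infinite rank.
\end{thm}

\begin{proof}
Start at $C^0$, and let the label $n$ travel once around $H$ in the orientation we fixed. Then $n'$ also travels once around $H$ in that orientation. Each piece loses weight only along trivial layers, so $\theta$ and $\theta'$ never decrease, and Lemma~\ref{lem:step} applies at every step. Each piece gains three basic slices, and its top direction returns to where it started. So its twisting increases by a positive multiple of $2\pi$ that is less than $3\pi$, that is, by $2\pi$. Repeating this, we obtain for every $k\geq0$ a state $s_k$ with coordinates
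\[
(n_0,\ \theta_0+2\pi k,\ \theta_0'+2\pi k).
\]

Adding up the changes in Lemma~\ref{lem:step} defines a homomorphism $\pi_1(\calG_0,n_0)\to\R^2$. As $\calG_0$ is finite and trivalent, $\pi_1(\calG_0,n_0)$ is a nonabelian free group. So some homotopically nontrivial closed edge path $\gamma$ at $n_0$ lies in the kernel. Let $\ell$ be its length.

For $k>\ell$, Lemma~\ref{lem:step} lifts $\gamma$ to a path $\gamma_k$ in $\calG$ that starts at $s_k$. It runs through standard states whose twistings are within $\pi\ell$ of those of $s_k$. Its last vertex has the coordinates of $s_k$, so it is closed by Lemma~\ref{lem:coords}. It is not null-homotopic, because it projects to $\gamma$. By Lemma~\ref{lem:coords} again, $\gamma_k$ and $\gamma_{k'}$ are disjoint when $|k-k'|>\ell$. Hence the connected graph $\calG$ contains infinitely many pairwise disjoint cycles, and its fundamental group has infinite rank.
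\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
By Lemma~\ref{lem:space}(1), every element of $\Diff(X,\bdry)$ is isotopic to one that is the identity near $C^0$. So $\pi_0\Diff(X,\bdry)$ is a quotient of $\pi_0\Diff(T^2\times[0,1],\bdry)^2\cong\Z^4$, and all of its subgroups are finitely generated. Let $K$ be the kernel of $\pi_0\Cont(X,\bdry)\to\pi_0\Diff(X,\bdry)$. If $K$ were finitely generated, then $\pi_0\Cont(X,\bdry)$ would be as well, contrary to Theorem~\ref{thm:main}. By Gray's Theorem, the fundamental group of the space of contact structures surjects onto $K$, so it is not finitely generated either.
\end{proof}

\begin{remark}\label{rem:cover}
The pieces of the states $s_k$ all embed in $X$, so $(X,\xi)$ has infinite Giroux torsion. Its tightness depends on there being only one piece of weight $2$, and this is lost in covers. Take the cover in which copies of $Y_0$ and $Y_0'$ are glued in the pattern of a trivalent tree. Move one bypass into a copy of $Y_0$. This copy and two of its neighbors now have weight $2$. As in the proof of Lemma~\ref{lem:step}, there are then bypasses along the same arc on both sides of a disk. By Lemma~\ref{lem:two} the cover is overtwisted.
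\end{remark}

\section{Problems and Questions}\label{sec:prob}

\begin{question}
Is there a closed contact $3$--manifold whose contact mapping class group is not finitely generated?
\end{question}

Embedding $X$ in a closed manifold is not enough. A contactomorphism of that manifold need not preserve $\bdry X$, so $\Phi$ need not extend.

\begin{question}
Is $\pi_0\Cont(X,\bdry)$ finitely generated for every compact universally tight contact $3$--manifold with convex boundary?
\end{question}

By Remark~\ref{rem:cover}, our example is not universally tight.

\begin{problem}
Determine the graph $\calG$ and the kernel of $\Phi$. Is $\pi_0\Cont(X,\bdry)$ an extension of a free group by a finitely generated group?
\end{problem}

\end{document}
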